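# When do vector bundles compute proper equivariant cohomology?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degrijse, Hausmann, Lück, Patchkoria and Schwede showed that, for a discrete group, the proper cohomology theories represented by orthogonal $G$-spectra can be computed by stabilizing with $G$-vector bundles. We determine exactly which Lie groups have this property. The answer depends only on the homotopy 2-type of $BG$. For every Lie group we give a replacement that uses subspaces of a Hilbert space, and we show that global K-theory represents Phillips' equivariant K-theory.

## 1. Introduction

Throughout, $G$ is a Lie group, possibly with infinitely many components. A *finite complex* is a finite proper $G$-CW-complex. Vector bundles have finite rank. A $G$-vector bundle is *faithful* if every isotropy group acts faithfully on its fibre.

For an orthogonal $G$-spectrum $E$, the monograph [DHLPS] defines two functors on finite complexes.

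* The represented theory is $E_G(X)=[\Sigma^\infty_+X,E]^G$.
* The vector bundle theory $E_G[\![X]\!]$ consists of pairs $(\xi,u)$, where $\xi$ is a Euclidean $G$-vector bundle over $X$ and $u:S^\xi\to E(\xi)$ is a fibrewise based $G$-map. Pairs are taken up to homotopy and stabilization along isometric embeddings of bundles.

There is a natural map $\nu:E_G[\![X]\!]\to E_G(X)$, described in §5. We write $VK_G(X)$ for the Grothendieck group of complex $G$-vector bundles. We write $\mathbf{KU}_G$ for Joachim's global K-theory spectrum [J; S, §6.4] with trivial $G$-action.

A functor is *excisive* if it is homotopy invariant and additive, and compatible classes on the two pieces of a cellular pushout always extend to the pushout. Represented theories are excisive [DHLPS, §3.1].

### Known results

The stable model structure of [DHLPS] exists for all Lie groups, but the main comparison theorems of that work assume that $G$ is **discrete**. They state that
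$$E_G[\![X]\!]\cong E_G(X),\qquad VK_G(X)\cong \mathbf{KU}_G(X)$$
[DHLPS, Theorems 3.1.34, 3.2.7, 3.4.22]. Both isomorphisms also hold for compact $G$. The authors ask whether Hilbert space methods can extend the first to general Lie groups, and whether $\mathbf{KU}_G$ represents Phillips' K-theory [DHLPS, Remark 3.1.31 and §3.4].

Vector bundles were known to suffice for K-theory when $G$ is discrete (Lück–Oliver [LO]), and when $G$ is almost connected or a matrix group (Phillips [Ph2]). Counterexamples for other Lie groups appear in [Ph1] and [LO, §5]. Emerson and Meyer [EM] showed that it is enough to have bundles containing every isotropy representation.

For stacks, Pardon [Pa] constructed such bundles when the isotropy groups are finite. He suggested that for compact Lie isotropy their existence should be a cohomological question. Infinite monodromy [NT, M] and non-torsion gerbes [T, §2] are known obstructions.

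For general Lie groups, de Seguins Pazzis [SP] studied a classifying space for Phillips' theory, and Bárcenas [B] defined cohomotopy by nonlinear Fredholm maps. Neither concerns the spectra of [DHLPS].

### New results

Put $\Gamma=\pi_0G$ and $\Lambda=\pi_1(G)\otimes\mathbb Q$, with $\Gamma$ acting by conjugation. Let $k_G\in H^3(\Gamma;\Lambda)$ be the rationalized first Postnikov invariant of $BG$.

Call a class in $H^4(BG;\mathbb Q)$ *positive* if its restriction to every circle subgroup is a positive multiple of $t^2$, where $t$ generates $H^2(BS^1;\mathbb Z)$. Classes of this kind appear in another setting in [HL].

**Theorem A.** *For a Lie group $G$, the following are equivalent.*

1. *$\Gamma$ acts on $\Lambda$ through a finite group, and $k_G=0$.*
2. *$H^4(BG;\mathbb Q)$ contains a positive class.*
3. *Every finite complex has a faithful $G$-vector bundle.*
4. *The map $\nu:E_G[\![X]\!]\to E_G(X)$ is an isomorphism for every orthogonal $G$-spectrum $E$ and every finite complex $X$.*
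5. *Vector bundle cohomotopy $\mathbb S_G[\![-]\!]$ is excisive.*
6. *$VK_G(-)$ and $\mathbf{KU}_G(-)$ are naturally isomorphic on finite complexes.*
7. *$VK_G(-)$ is excisive.*

Thus the comparison theorems of [DHLPS] hold for the groups in (1), and each of them fails for every other Lie group. The class includes all groups whose identity component is simply connected, semisimple, or $U(n)$, with arbitrary component group. The condition $k_G=0$ cannot be omitted: §8 gives a two-dimensional nilpotent counterexample in which $\Gamma$ acts trivially on $\Lambda$.

The next two theorems hold for all Lie groups and answer the two questions above.

**Theorem B.** *For every Lie group $G$, orthogonal $G$-spectrum $E$ and proper $G$-CW-complex $X$, finite or not, there is a natural bijection*
$$E_G(X)\cong[X,R(E)]^G.$$
*Here $R(E)$ is the explicit $G$-space of §6. It is built from flags $V_0\subseteq\dots\subseteq V_p$ of finite-dimensional subspaces of $L^2(G;\mathbb R)\otimes\ell^2$ and based maps $S^{V_0}\to E(V_0)$.*

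**Theorem C.** *For every Lie group $G$ there is an isomorphism of cohomology theories on finite complexes*
$$\mathbf{KU}_G^*(X)\cong K_{-*}(C_0(X)\rtimes G).$$

For second countable $G$, the right side is Phillips' theory, by his Green–Julg theorem [Ph1].

We use the basic facts about bundles over proper $G$-CW-complexes from [LO, §1]: invariant metrics, homotopy invariance and clutching. In particular, a bundle over $G/H\times D^m$ has the form $(G\times_HV)\times D^m$. Faithful real bundles exist if and only if faithful complex bundles do.

## 2. Maximal compact subgroups

We use the following theorem of Cartan, Iwasawa, Malcev and Abels [A]. A Lie group $L$ with finitely many components has a maximal compact subgroup $M$, and every compact subgroup is conjugate into $M$. The inclusion $M\to L$ is a homotopy equivalence, and $(L/M)^H$ is contractible for every compact $H\le L$.

Fix a maximal compact subgroup $K$ of the identity component $G^\circ$. It is connected. Put
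$$Z=Z(K),\qquad N=N_G(K),\qquad C=C_G(K),\qquad Q=N/K.$$
Then $\Lambda=\pi_1(Z^\circ)\otimes\mathbb Q$ and $H^2(BK;\mathbb Q)=H^2(BZ^\circ;\mathbb Q)=\Lambda^*$.

**Lemma 2.1.**

(a) *The inclusion $N\to G$ is a weak equivalence, and compact subgroups of $Q$ are finite.*

(b) *Every finite complex has a $G$-map to $G\times_NY$ for some finite proper $Q$-CW-complex $Y$.*

*Proof.* (a) Conjugacy of the maximal compact subgroups of $G^\circ$ gives $G=NG^\circ$. Put $N_0=N\cap G^\circ$. The space $N_0/K=(G^\circ/K)^K$ is contractible. Hence $N_0$ is connected and the inclusions $K\to N_0\to G^\circ$ are weak equivalences. This proves the first claim.

The preimage of a compact connected subgroup of $Q$ is a compact connected group containing $K$, so it equals $K$. This proves the second claim.

(b) For any closed subgroup $N'\le G$, any $N'$-space $Y$ and any compact $H\le G$, the map
$$(G\times_{N'}Y)^H\longrightarrow (G/N')^H\tag{2.1}$$
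is locally trivial, with fibre $Y^{g^{-1}Hg}$ over $gN'$. Indeed, $\mathfrak g^H$ surjects onto each tangent space of $(G/N')^H$, by averaging. So the orbit maps of the centralizer of $H$ have local sections, and these trivialize (2.1).

We claim that $(G/N)^H$ is weakly contractible. Put $L=HG^\circ$ and choose a maximal compact subgroup $M\supseteq H$ of $L$. After conjugating $H$ and $M$, we may assume $K\subseteq M$, and then $M^\circ=K$. So $M$ is also a maximal compact subgroup of $N_L=N\cap L$, which has finitely many components. Moreover $L/N_L=G/N$.

Apply (2.1) to the $L$-space $L/M=L\times_{N_L}(N_L/M)$. The total space and all fibres are contractible, which proves the claim.

Now apply (2.1) to $G\times_N\underline EQ$, where $\underline EQ$ is the universal proper $Q$-space. Its $H$-fixed points are weakly contractible for every compact $H$. Therefore every proper $G$-CW-complex maps to it, and a finite complex maps into a finite subcomplex. ∎

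**Lemma 2.2.**

(a) *Condition (1) is equivalent to the following.*

> (1′) *For some open subgroup $G'$ of finite index, the restriction $H^2(BG';\mathbb Q)\to H^2(BK;\mathbb Q)$ is onto.*

(b) *Suppose $\Gamma$ acts on $\Lambda$ through a finite group. After replacing $G$ by an open subgroup of finite index, we have $N=KC$.*

*Proof.* (a) Surjectivity forces $\Gamma'=\pi_0G'$ to act trivially on $\Lambda$. Suppose it does, and consider the Serre spectral sequence of $BG^\circ\to BG'\to B\Gamma'$. The only possible differential on $H^2(BG^\circ;\mathbb Q)=\Lambda^*$ is the transgression
$$d_3(x)=\pm x_*(k_G|_{\Gamma'}).\tag{2.2}$$
So surjectivity means that $k_G|_{\Gamma'}=0$. Restriction to a subgroup of finite index is injective on cohomology with coefficients in $\Lambda$, by the transfer. This proves (a).

(b) We have $K=Z^\circ[K,K]$. The group $N$ acts on $Z^\circ$ through a finite group, and $[K,K]$ has finite outer automorphism group. Hence the subgroup $N'\le N$ acting on $K$ by inner automorphisms has finite index. It contains the connected group $N_0$. Take $G'=N'G^\circ$. ∎

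Both the surjectivity in (1′) and the equality $N=KC$ persist on passing to smaller open subgroups.

## 3. Constructing faithful bundles

We need the following case of Pardon's theorem [Pa, Theorem 1.1].

**Theorem 3.1 (Pardon).** *Let a Lie group $L$ act properly on a locally compact Hausdorff space $P$, with finite stabilizers and compact quotient. Then there is a complex $L$-vector bundle whose fibre at every $p$ is a nonzero multiple of the regular representation of $L_p$.*

To match the hypotheses in [Pa], note that Palais' slice theorem covers the stack $[P/L]$ by open substacks $[S/L_p]$. Its diagonal is proper because the action is proper. So it is an orbispace. Compactness of $P/L$ gives the required bound on isotropy orders and coarse finite-dimensionality.

The next lemma is standard. Write $H_G^*(X)=H^*(EG\times_GX;\mathbb Z)$.

**Lemma 3.2.** *For a finite complex $X$, every $c\in H^2_G(X)$ is the first Chern class of a $G$-line bundle.*

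*Proof.* For compact $H$ we have $H^1(BH;\mathbb Z)=0$ and $H^2(BH;\mathbb Z)=\operatorname{Hom}(H,S^1)$. Hence, for a finite CW-complex $B$, the class $c_1$ identifies $G$-line bundles over $G/H\times B$ with
$$H^0(B;\operatorname{Hom}(H,S^1))\oplus H^2(B;\mathbb Z)=H^2_G(G/H\times B).$$

Let $X=A\cup(G/H\times D^m)$, and suppose inductively that $c|_A$ is realized by a line bundle. The pullback of this bundle to $G/H\times S^{m-1}$ extends over the disc, because its Chern class does. We obtain a line bundle $\lambda$ on $X$ such that $c-c_1(\lambda)$ comes from
$$H^2_G(X,A)=H^{2-m}(BH;\mathbb Z).$$

This group vanishes unless $m=0$ or $m=2$. For $m=0$ its elements are realized by characters of $H$ on the new orbit. For $m=2$ they are realized by line bundles pulled back along the collapse map $X\to S^2$. Tensoring $\lambda$ with such a bundle completes the induction. ∎

**Proposition 3.3.** *Condition (1) implies (3).*

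*Proof.* **Step 1: reductions.** We may replace $G$ by an open subgroup $G'$ of finite index. Indeed, a finite complex $X$ is also finite for $G'$. Let $\xi$ be a faithful $G'$-bundle on it, which we may take to have nonzero fibres. Push $G\times_{G'}\xi$ forward along the finite covering $G\times_{G'}X\to X$. The fibre at $x$ then contains the faithful representation $\operatorname{Ind}_{G'_x}^{G_x}\xi_x$.

By Lemmas 2.1 and 2.2, we may therefore assume that $N=KC$ and that $H^2(BN;\mathbb Q)\to H^2(BK;\mathbb Q)$ is onto. Note that $C\cap K=Z$ is central in $C$, and that $C/Z=Q$.

Faithful bundles pull back to faithful bundles. By Lemma 2.1(b), it suffices to construct a faithful $N$-bundle on each finite proper $Q$-CW-complex $Y$.

**Step 2: passage to finite isotropy.** Choose classes in $H^2(BN;\mathbb Q)$ that restrict to a basis of $H^2(BK;\mathbb Q)$. Pull them back to $EN\times_NY$. This space has finitely generated homology in each degree, so we can clear denominators.

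Lemma 3.2 gives $N$-line bundles $\lambda_1,\dots,\lambda_r$ on $Y$. The group $K$ acts on their fibres by characters that form a basis of $\operatorname{Hom}(K,S^1)\otimes\mathbb Q$. These characters define a surjection $Z\to (S^1)^r$ with finite kernel $\Phi$.

Let $P\to Y$ be the fibre product of the unit circle bundles of the $\lambda_i$. It is a principal $Z/\Phi$-bundle. The group $C$ acts properly on $P$, with compact quotient $P/C=Y/Q$.

If $p$ lies over $y$, then $C_p\cap Z=\Phi$, and $C_p/\Phi$ embeds in the finite group $Q_y$. So the stabilizers are finite. Theorem 3.1 gives a $C$-bundle $\upsilon$ on $P$ whose fibres are nonzero multiples of regular representations.

**Step 3: extending representations of $K$.** Let $\rho$ be an irreducible complex representation of $K$, with central character $\chi:Z\to S^1$. The group $\Phi$ is central in $C$ and acts trivially on $P$. Let $\upsilon_\chi\subseteq\upsilon$ be the subbundle on which $\Phi$ acts by $\chi$. All its fibres are nonzero, since a regular representation of $C_p$ contains every character of $\Phi$.

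The formula
$$z*v=\chi(z)^{-1}\,zv$$
defines an action of $Z/\Phi$ on $\upsilon_\chi$. It covers the principal action on $P$ and commutes with the original action of $C$. The quotient is therefore a $C$-vector bundle $\omega$ on $Y$, with nonzero fibres, on which $Z$ acts by $\chi$.

The group $K\times C$ acts on $\rho\otimes\omega$, and the elements $(z,z^{-1})$ with $z\in Z$ act trivially. So the action factors through $N=KC$. Each fibre restricts to a nonzero multiple of $\rho$ on $K$.

**Step 4: faithfulness.** Sum these bundles over the irreducible constituents $\rho$ of a faithful representation of $K$. Add a faithful $Q$-bundle on $Y$, which exists by Theorem 3.1.

An element of $N_y$ that acts trivially on the last summand lies in $K$. If it also acts trivially on the other summands, it is the identity. ∎

## 4. Positive classes and the obstructions

**Proposition 4.1.** *Condition (1) implies (2).*

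*Proof.* Choose a normal subgroup $G'$ as in (1′). Choose $c_1,\dots,c_r\in H^2(BG';\mathbb Q)$ restricting to a basis of $H^2(BK;\mathbb Q)$. Using the transfer and the adjoint representation, put
$$q=\operatorname{tr}_{G'}^G\Big(\sum_i c_i^2\Big)+\operatorname{ch}_2(\mathfrak g_{\mathbb C}).$$

Let $S$ be a circle subgroup of $G$. On $BS$, the first term is the sum of the squares of the $G/G'$-conjugates of the $c_i$. The second is $\frac12\sum_j w_j^2t^2$, where the $w_j$ are the weights of $S$ on $\mathfrak g_{\mathbb C}$. So $q|_{BS}$ is a nonnegative multiple of $t^2$.

If it were zero, then $S$ would be central in $G^\circ$, hence contained in $Z^\circ$, and every $c_i$ would vanish on $BS$. This is impossible, because $H^2(BZ^\circ;\mathbb Q)\to H^2(BS;\mathbb Q)$ is onto. ∎

**Proposition 4.2.** *Each of (2) and (3) implies (1).*

*Proof.* Consider the fibration $BK\to BN\to BQ$. Each hypothesis implies the following.

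> (∗) Let $B\to BQ$ be a map from a finite connected CW-complex, and let $M\to B$ be the pullback fibration. Then some $q\in H^4(M;\mathbb Q)$ restricts to a positive class on the fibre $BK$.

Under (2), pull back a positive class from $BG$. Under (3), let $Y\to B$ be the principal $Q$-bundle classified by the map. Then $G\times_NY$ is a finite complex with Borel construction $M$. Take $q=\operatorname{ch}_2(\xi)$ for a faithful complex bundle $\xi$ on it. This is positive on $BK$, because each circle in $K$ has a nonzero weight on the fibre.

**The action is finite.** The restriction of $q$ to $BZ^\circ$ is a positive definite quadratic form on $\Lambda$. It is invariant under the image of $\pi_1B\to\pi_0Q=\Gamma$, and this image also preserves the lattice $\pi_1Z^\circ$.

Taking $B$ to be a finite wedge of circles shows that every finitely generated subgroup of $\Gamma$ has finite image in $GL(\pi_1Z^\circ)$. Finite subgroups of $GL_r(\mathbb Z)$ have bounded order. Hence $\Gamma$ itself has finite image.

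**The Postnikov invariant vanishes.** Property (∗) passes to open subgroups of finite index. By Lemma 2.2 we may assume $N=KC$, and it suffices to prove (1′). The local coefficient systems of the fibration are now trivial.

The isogeny $K\to K/[K,K]\times K/Z$ gives
$$H^*(BK;\mathbb Q)=\operatorname{Sym}(\Lambda^*)\otimes H^*(B(K/Z);\mathbb Q),$$
and the second factor vanishes in degrees $1,2,3$. Take $B$ and $q$ as in (∗). After diagonalizing the quadratic form, we can write
$$q|_{BK}=\sum_i a_ix_i^2+q',\qquad a_i>0,$$
where the $x_i$ form a basis of $\Lambda^*$ and $q'$ comes from $B(K/Z)$.

In the rational Serre spectral sequence of $M\to B$, we have $E_2=E_3$ because the fibre has no odd cohomology. The class $q|_{BK}$ is a permanent cycle. So is $q'$, because $K\to K/Z$ extends to $N\to N/C=K/Z$. Therefore
$$0=d_3\Big(\sum_i a_ix_i^2\Big)=2\sum_i a_i\,d_3(x_i)\otimes x_i\quad\text{in }H^3(B;\mathbb Q)\otimes\Lambda^*.$$
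It follows that $d_3(x_i)=0$ for all $i$.

Thus, for each $x\in\Lambda^*$, the class $d_3(x)\in H^3(BQ;\mathbb Q)$ vanishes on every finite CW-complex mapping to $BQ$. A rational cohomology class with this property is zero. Hence $H^2(BN;\mathbb Q)\to H^2(BK;\mathbb Q)$ is onto. Since $BN\simeq BG$, this is (1′). ∎

## 5. Vector bundles and represented theories

### Preliminaries

Let $H$ be a compact Lie group. Call a sequence $U_1\subseteq U_2\subseteq\cdots$ of finite-dimensional real $H$-representations *exhaustive* if the multiplicity of every irreducible representation tends to infinity.

The space $\mathbf L^H(V,U_n)$ of equivariant isometric embeddings is a product of real, complex and quaternionic Stiefel manifolds. For an exhaustive sequence, its connectivity tends to infinity with $n$.

Put $D_E(V)=\operatorname{map}_*(S^V,E(V))$. The structure maps of $E$ make $D_E$ a continuous functor from inner product spaces and isometric embeddings to $G$-spaces. For compact $H\le G$ and an exhaustive sequence, form the mapping telescope
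$$T_E=\operatorname{tel}_n D_E(U_n)^H.$$

Its homotopy groups at the base point are the groups $\pi_k^H(E)$ for $k\ge0$. The sequence eventually consists of loop spaces and loop maps, so the same description holds at the other base points. Consequently:
$$\text{a $\pi_*$-isomorphism $E\to F$ induces a weak equivalence $T_E\to T_F$.}\tag{5.1}$$

For a Euclidean $G$-bundle $\xi$ over $X$, let $\operatorname{Sec}_E(\xi)$ be the space of equivariant sections of the bundle with fibres $D_E(\xi_x)$. By definition,
$$E_G[\![X]\!]=\operatorname{colim}_\xi\pi_0\operatorname{Sec}_E(\xi).$$

Suppose $X=A\cup(G/H\times D^m)$, and trivialize $\xi$ over the cell, with fibre $V$. Then
$$\operatorname{Sec}_E(\xi)=\operatorname{Sec}_E(\xi|_A)\times_{\operatorname{map}(S^{m-1},D_E(V)^H)}\operatorname{map}(D^m,D_E(V)^H).\tag{5.2}$$
This is a homotopy pullback, since restriction from the disc to the sphere is a fibration.

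### The comparison map

Choose a functorial $\pi_*$-isomorphism $E\to F$ to a $G$-$\Omega$-spectrum [DHLPS, Theorem 1.2.22]. Then $E_G(X)=[X,F(0)]^G$.

All the maps $F(0)^H\to D_F(V)^H$ are weak equivalences. By (5.2) and induction on cells, so is $\operatorname{Sec}_F(0)\to\operatorname{Sec}_F(\xi)$ for every $\xi$. We define
$$\nu:\ E_G[\![X]\!]\longrightarrow F_G[\![X]\!]\cong[X,F(0)]^G=E_G(X).$$
This is additive, since both sums for $F$ are the loop sum on $[X,\Omega F(\mathbb R)]^G$. For discrete $G$ it is inverse to the map $\mu$ of [DHLPS, Theorem 3.1.34], by naturality and the formula defining $\mu$.

**Proposition 5.1.** *If a finite complex $X$ has a faithful bundle, then $\nu:E_G[\![X]\!]\to E_G(X)$ is bijective for every $E$.*

*Proof.* Let $\zeta$ be a faithful Euclidean bundle, and put
$$\xi_n=\mathbb R^n\otimes\bigoplus_{i=0}^n\zeta^{\otimes i}.$$
Every irreducible real representation of a compact Lie group occurs in a tensor power of any faithful real representation. So the fibres of the $\xi_n$ form an exhaustive sequence at each point.

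Let $\eta$ be any Euclidean bundle. An isometric embedding $\eta\to\xi_n$ over a subcomplex extends over $X$ after increasing $n$. Indeed, on a cell this asks us to extend a map $S^{m-1}\to\mathbf L^H(V,U_n)$ over $D^m$, which is possible for large $n$.

Applied to $X$ and to $X\times[0,1]$, this shows that every bundle embeds in some $\xi_n$, and that any two embeddings become homotopic in a later one. Hence
$$E_G[\![X]\!]=\pi_0\operatorname{tel}_n\operatorname{Sec}_E(\xi_n).$$

It remains to show that $E\to F$ induces a weak equivalence of these telescopes. We induct on the cells of $X$. A trivialization of $\zeta$ over a cell trivializes all the $\xi_n$ compatibly.

Telescopes preserve homotopy pullbacks. By (5.2) and compactness of discs and spheres, the telescope for $A\cup(G/H\times D^m)$ is the homotopy pullback of
$$\operatorname{tel}_n\operatorname{Sec}_E(\xi_n|_A)\longrightarrow\operatorname{map}(S^{m-1},T_E)\longleftarrow\operatorname{map}(D^m,T_E).$$
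The inductive step now follows from (5.1). ∎

When (3) holds, applying this to the shifts of $E$ gives isomorphisms in all degrees. They commute with the suspension maps by the Yoneda argument in the proof of [DHLPS, Theorem 3.2.7], which does not use discreteness.

**Proposition 5.2.** *If some finite complex $X$ has no faithful bundle, then neither $VK_G(-)$ nor $\mathbb S_G[\![-]\!]$ is excisive.*

*Proof.* For $x\in X$, let $I_x\le G_x$ be the subgroup acting trivially on the fibre of every bundle over $X$. Closed subgroups of a compact Lie group satisfy the descending chain condition, so $I_x$ is the kernel for a single bundle.

If all $I_x$ were trivial, we could choose one such bundle for each open cell, and their sum would be faithful. So some $I_x$ is nontrivial, and it contains a subgroup $J$ of prime order.

The $J$-representations in a bundle are constant, up to isomorphism, along paths in $X^J$. We may therefore move $x$ into the $0$-skeleton. For $m\ge1$, form the cellular pushout
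$$X_m=X\cup_{G/J}(G/J\times S^m),$$
where $(eJ,*)$ is attached to $x$. Since $S^m$ is connected, $J$ acts trivially on the fibres over $\{eJ\}\times S^m$ of every bundle on $X_m$.

Excision would say that every class on $G/J\times S^m$ that vanishes on $G/J\times\{*\}$ extends to $X_m$. We exhibit classes that do not.

*K-theory.* Take $m=2$. We have $VK_G(G/J\times S^2)=R(J)\otimes K^0(S^2)$, where $R(J)$ is the representation ring. Classes from $X_2$ lie in $1\otimes K^0(S^2)$. So the product of a nontrivial character of $J$ with the reduced Bott class does not extend.

*Cohomotopy.* Take $m=1$. Induction and the case of compact groups [DHLPS, §3.1] give
$$\mathbb S_G[\![G/J\times S^1]\!]=\pi_0^J(\mathbb S)\oplus\pi_1^J(\mathbb S).$$
Classes from $X_1$ are represented on bundles with trivial $J$-action. Their second components therefore lie in the image of $\pi_1(\mathbb S)=\mathbb Z/2$.

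By the tom Dieck splitting, $\pi_1^J(\mathbb S)\cong\pi_1(\mathbb S)\oplus\pi_1(\Sigma^\infty_+BJ)$ has at least four elements. So some reduced class does not extend. ∎

## 6. Proof of Theorem B

Let $\mathcal H=L^2(G;\mathbb R)\otimes\ell^2$. Its restriction to any compact subgroup contains every irreducible representation with infinite multiplicity.

Let $D$ be a continuous functor from inner product spaces and isometric embeddings to $G$-spaces. Define
$$R_p(D)=\{(V_0\subseteq\dots\subseteq V_p,\ u):\ V_i\subset\mathcal H\text{ finite-dimensional},\ u\in D(V_0)\}.$$
Flags carry the norm topology on their orthogonal projections, and $R_p(D)$ is topologized as the associated bundle over the space of flags. The group $G$ acts continuously, through its actions on $\mathcal H$ and on $D$.

The face map $d_i$ omits $V_i$, and $d_0$ also pushes $u$ forward to $D(V_1)$. Let $R(D)$ be the realization of this semi-simplicial space, and put $R(E)=R(D_E)$.

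A $G$-map $X\to R_0(D_E)$ is a pair $(\xi,u)$ as before, with $\xi$ a subbundle of $X\times\mathcal H$. The higher simplices allow the rank to jump.

**Lemma 6.1.** *Let $H\le G$ be compact and let $(U_n)$ be exhaustive. There is a zigzag of weak equivalences*
$$R(D)^H\simeq\operatorname{tel}_nD(U_n)^H,$$
*natural in $D$.*

*Proof.* For $U=\mathcal H$ or $U=U_n$, let $A_p(U)$ be the space of flags $V_0\subseteq\dots\subseteq V_p$ of finite-dimensional $H$-invariant subspaces of $U$, together with a point $u\in D(V_0)^H$. Then $R(D)^H$ is the realization of $A_\bullet(\mathcal H)$.

Let $B_p(U_n)$ consist of a point of $A_p(\mathcal H)$ together with an embedding $\iota\in\mathbf L^H(V_p,U_n)$. There are maps, compatible with faces and natural in $n$ and $D$,
$$A_\bullet(\mathcal H)\xleftarrow{\ a\ }B_\bullet(U_n)\xrightarrow{\ b\ }A_\bullet(U_n)\xrightarrow{\ c\ }D(U_n)^H.$$
Here $a$ forgets $\iota$, the map $b$ transports the flag and $u$ along $\iota$, and the augmentation $c$ pushes $u$ forward to $U_n$.

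In each degree, $a$ and $b$ are locally trivial. This is because nearby invariant flags are identified equivariantly by the polar parts of the orthogonal projections between their successive orthogonal complements.

* The fibres of $a$ are the spaces $\mathbf L^H(V_p,U_n)$. Their telescope over $n$ is weakly contractible.
* The fibre of $b$ over a flag $W_\bullet$ is $\mathbf L^H(W_p,\mathcal H)$. This is a product of Stiefel manifolds of infinite-dimensional Hilbert spaces, so it is weakly contractible.
* The augmentation $c$ has an extra degeneracy, which appends $U_n$ to the flag. So it realizes to a weak equivalence.

Realization of semi-simplicial spaces commutes with telescopes and preserves degreewise weak equivalences [ER, §§1–2]. Taking telescopes and realizing gives the zigzag. ∎

Now let $E\to F$ be the replacement by a $G$-$\Omega$-spectrum used in §5. The inclusions $0\subseteq V$ give a map from the constant functor $F(0)$ to $D_F$. We obtain natural $G$-maps
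$$R(E)\longrightarrow R(F)\longleftarrow R(*)\times F(0)\longrightarrow F(0).$$

By Lemma 6.1, each is a weak equivalence on the fixed points of every compact subgroup. For the first, use (5.1). For the second, use that $F$ is a $G$-$\Omega$-spectrum. For the third, apply the lemma to $D=*$.

Hence $[X,R(E)]^G\cong[X,F(0)]^G=E_G(X)$ for every proper $G$-CW-complex $X$. This proves Theorem B. ∎

## 7. Proof of Theorem C

### The spectrum and two standard facts

Let $s=C_0(\mathbb R)$, graded by even and odd functions. For a graded $C^*$-algebra $A$, let $\operatorname{Hom}(s,A)$ be the space of graded $*$-homomorphisms. Tensor products in this section are graded.

Let $\mathcal F_V$ be the Hilbert completion of $\operatorname{Sym}(V_{\mathbb C})$. For a nonzero graded unitary representation $\mathcal L$ of $G$, define an orthogonal $G$-spectrum by
$$\mathbf{KU}^{\mathcal L}(V)=\operatorname{Hom}\big(s,\ \mathbb Cl(V)\otimes\mathcal K(\mathcal F_V\otimes\mathcal L)\big),$$
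where $\mathcal K$ denotes compact operators.

The adjoint structure map multiplies by the Bott element $s\to C_0(V,\mathbb Cl(V))$, using the comultiplication of $s$. It then applies the inclusion $\mathcal F_W\subseteq\mathcal F_V\otimes\mathcal F_W=\mathcal F_{V\oplus W}$. For $\mathcal L=\mathbb C$, this is the definition of $\mathbf{KU}_G$ [S, Construction 6.4.9].

Let $H$ be a compact Lie group. Call a Hilbert $H$-space *complete* if every irreducible representation occurs with infinite multiplicity. Call a graded one *bicomplete* if its even and odd parts are both complete. We use two standard facts from the spectral picture of equivariant K-theory [HG; J; S, §6.4; DEKM]. Let $A$ be a graded $H$-$C^*$-algebra.

**(K1) Stability.** Suppose $\mathcal U\subseteq\mathcal U'$ are both bicomplete, or both complete and trivially graded. Then
$$\operatorname{Hom}(s,A\otimes\mathcal K(\mathcal U))^H\to\operatorname{Hom}(s,A\otimes\mathcal K(\mathcal U'))^H$$
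is a weak equivalence. In the separable case, the inclusion is strongly homotopic through equivariant isometries to a unitary.

**(K2) Bott periodicity.** If $\mathcal U$ is bicomplete, the homotopy groups of $\operatorname{Hom}(s,A\otimes\mathcal K(\mathcal U))^H$ are the equivariant K-groups of $A$. For every orthogonal $H$-representation $V$, multiplication by the Bott element is a weak equivalence from this space to
$$\operatorname{Hom}\big(s,C_0(V,\mathbb Cl(V))\otimes A\otimes\mathcal K(\mathcal U)\big)^H.$$

These facts are usually stated in the separable case. The general case follows, because a compact family of homomorphisms out of $s$ involves only a separable subalgebra and a separable invariant subspace.

### Independence of the representation

**Lemma 7.1.** *An inclusion $0\ne\mathcal L\subseteq\mathcal L'$ induces a $\pi_*$-isomorphism $\mathbf{KU}^{\mathcal L}\to\mathbf{KU}^{\mathcal L'}$.*

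*Proof.* Let $H\le G$ be compact. Consider $H$-representations $V$ that have a free orbit and a nonzero fixed vector. They are cofinal among all representations.

For such $V$, the space $\mathcal F_V$ is complete. Indeed, polynomials restrict to a dense algebra of functions on the free orbit, and the fixed vector gives infinite multiplicities. It follows that $\mathcal F_V\otimes\mathcal L$ and $\mathcal F_V\otimes\mathcal L'$ are complete once their gradings are forgotten.

A fixed unit vector gives an $H$-fixed odd unitary $e\in\mathbb Cl(V)$. For a graded Hilbert $H$-space $\mathcal U$, the map
$$u\otimes a\longmapsto u\otimes e^{|u|}a$$
identifies the graded Hilbert module $\mathcal U\otimes\mathbb Cl(V)$ with the same module for the trivial grading of $\mathcal U$. This identification is equivariant and natural in $\mathcal U$.

So (K1) applies, for $H$ and for all its closed subgroups. Thus $\mathbf{KU}^{\mathcal L}(V)\to\mathbf{KU}^{\mathcal L'}(V)$ is an $H$-weak equivalence for all sufficiently large $V$, which proves the lemma. ∎

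Take $\mathcal L=L^2(G)\otimes\hat\ell^2$, where $\hat\ell^2$ has a copy of $\ell^2$ in each degree. By Lemma 7.1, the maps
$$\mathbf{KU}_G\longrightarrow\mathbf{KU}^{\mathbb C\oplus\mathcal L}\longleftarrow\mathbf{KU}^{\mathcal L}$$
are $\pi_*$-isomorphisms.

The space $\mathcal L$ is bicomplete for every compact subgroup. On fixed points, each adjoint structure map of $\mathbf{KU}^{\mathcal L}$ is therefore a map from (K2) followed by one from (K1). So $\mathbf{KU}^{\mathcal L}$ is a $G$-$\Omega$-spectrum.

### The crossed product

For a finite complex $X$, let $A(X)$ be the $C^*$-algebra of continuous $G$-maps $X\to\mathcal K(L^2G)$. Since the action is proper and cocompact, there is a natural isomorphism $A(X)\cong C_0(X)\rtimes G$ [EE, §2].

By cocompactness, uniform convergence of equivariant maps on compact sets is the same as uniform convergence on $X$. The exponential law therefore gives
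$$\operatorname{map}^G\big(X,\mathbf{KU}^{\mathcal L}(\mathbb R^n)\big)=\operatorname{Hom}\big(s,\ \mathbb Cl(\mathbb R^n)\otimes A(X)\otimes\mathcal K(\mathcal F_{\mathbb R^n}\otimes\hat\ell^2)\big),$$
naturally in $X$ and compatibly with the structure maps.

The left sides form an $\Omega$-spectrum with homotopy groups $\mathbf{KU}_G^{-*}(X)$. By (K1) and (K2) for the trivial group, the right sides form the K-theory spectrum of $A(X)$. This natural identification of spectra proves Theorem C. ∎

## 8. Proof of Theorem A, and examples

Propositions 3.3, 4.1 and 4.2 show that (1), (2) and (3) are equivalent. Proposition 5.1 gives (3)⇒(4). Represented theories are excisive, so (4)⇒(5) and (6)⇒(7). Proposition 5.2 gives (5)⇒(3) and (7)⇒(3).

It remains to prove (3)⇒(6). We use the following theorem of Emerson and Meyer [EM, Theorems 6.4 and 6.14].

> Let $G$ and $X$ be second countable and locally compact, with $G$ acting properly and cocompactly. Suppose every irreducible representation of every $G_x$ occurs in the fibre at $x$ of some $G$-vector bundle. Then the natural map $VK_G(X)\to K_0(C_0(X)\rtimes G)$ is an isomorphism.

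The complexified tensor powers of a faithful real bundle verify the hypothesis on representations.

The countability assumption causes no loss. The finitely many attaching maps of $X$ involve only finitely many components of $G$, so $X$ is induced from an open second countable subgroup. Induction preserves the map, by the equivalence of bundle categories on one side and Morita equivalence on the other.

Theorem C now gives (6). ∎

**Corollary 8.1.** *All the conditions of Theorem A hold in each of the following cases.*

(a) *$\pi_1G$ or $\pi_0G$ is finite.*

(b) *$G^\circ$ is semisimple.*

(c) *$G^\circ$ is compact and $\Gamma$ acts on $\Lambda$ through a finite group. The latter is automatic for $G^\circ=U(n)$.*

*Proof.* (a) Condition (1) is immediate.

(b) The subgroup $G'$ acting on $\mathfrak g$ by inner automorphisms has finite index, and it maps to the connected adjoint group $G_{\rm ad}$. The covering $G^\circ\to G_{\rm ad}$ is injective on $\pi_1$. So $H^2(BG_{\rm ad};\mathbb Q)\to H^2(BG^\circ;\mathbb Q)$ is onto, which gives (1′).

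(c) After passing to finite index, $G/[K,K]$ is a central extension of $\Gamma$ by the torus $T=K/[K,K]$. It has the same rational Postnikov invariant as $G$. Its integral Postnikov invariant is the image of the extension class under the connecting map $H^2(\Gamma;T)\to H^3(\Gamma;\pi_1T)$.

This image dies in $H^3(\Gamma;\operatorname{Lie}T)$, and $H^3(\Gamma;\Lambda)$ injects into that group. Hence $k_G=0$. ∎

**Example 8.2 (failure with trivial action on $\pi_1$).** Let $L$ be the group of real upper unitriangular $3\times3$ matrices $a$ with $a_{12},a_{23}\in\mathbb Z$. Then $BL$ is homotopy equivalent to the 2-torus.

The formula $\chi(a)=e^{2\pi i a_{13}}$ defines a character of $L$, whose kernel is the integral Heisenberg group. The circle bundle of $\chi$ over $BL$ thus has nonabelian fundamental group. Hence $c_1(\chi)\neq0$ in $H^2(BL;\mathbb Z)=\mathbb Z$.

Put
$$G=(S^1\times L)\rtimes\mathbb Z,$$
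where the generator acts by $(z,a)\mapsto(z\chi(a),a)$. This is a two-dimensional nilpotent Lie group with $\pi_0G=\mathbb Z^3$. The subgroup $K=S^1$ is central, so $\Gamma$ acts trivially on $\Lambda=\mathbb Q$.

A class in $H^2(BG;\mathbb Q)$ restricts to an invariant class $\alpha t+y$ on $BS^1\times BL$, with $y\in H^2(BL;\mathbb Q)$. The generator sends this to $\alpha t+y+\alpha\,c_1(\chi)$, so $\alpha=0$. By (2.2), $k_G\ne0$. All seven conditions of Theorem A therefore fail for this group, while Theorems B and C apply to it.

## References

[A] H. Abels, *Parallelizability of proper actions, global K-slices and maximal compact subgroups*, Math. Ann. 212 (1974).

[B] N. Bárcenas, *Nonlinearity, proper actions and equivariant stable cohomotopy*, arXiv:1302.1712.

[DEKM] I. Dell'Ambrogio, H. Emerson, T. Kandelaki, R. Meyer, *A functorial equivariant K-theory spectrum and an equivariant Lefschetz formula*, arXiv:1104.3441.

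[DHLPS] D. Degrijse, M. Hausmann, W. Lück, I. Patchkoria, S. Schwede, *Proper equivariant stable homotopy theory*, Mem. Amer. Math. Soc. 288 (2023); arXiv:1908.00779.

[EE] S. Echterhoff, H. Emerson, *Structure and K-theory of crossed products by proper actions*, Expo. Math. 29 (2011); arXiv:1012.5214.

[EM] H. Emerson, R. Meyer, *Equivariant representable K-theory*, J. Topol. 2 (2009); arXiv:0710.1410.

[ER] J. Ebert, O. Randal-Williams, *Semisimplicial spaces*, Algebr. Geom. Topol. 19 (2019).

[HG] N. Higson, E. Guentner, *Group C\*-algebras and K-theory*, in Lecture Notes in Math. 1831, Springer, 2004.

[HL] D. Halpern-Leistner, *On the structure of instability in moduli theory*, arXiv:1411.0627.

[J] M. Joachim, *Higher coherences for equivariant K-theory*, in Structured Ring Spectra, Cambridge Univ. Press, 2004.

[LO] W. Lück, B. Oliver, *The completion theorem in K-theory for proper actions of a discrete group*, Topology 40 (2001).

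[M] J. Mrčun, *Monodromy and faithful representability of Lie groupoids*, arXiv:1701.07980.

[NT] V. Nistor, E. Troitsky, *An index for gauge-invariant operators and the Dixmier–Douady invariant*, arXiv:math/0201207.

[Pa] J. Pardon, *Enough vector bundles on orbispaces*, Compos. Math. 158 (2022); arXiv:1906.05816.

[Ph1] N. C. Phillips, *Equivariant K-theory for proper actions*, Pitman Res. Notes Math. 178, 1989.

[Ph2] N. C. Phillips, *Equivariant K-theory for proper actions II: some cases in which finite dimensional bundles suffice*, Contemp. Math. 70 (1988).

[S] S. Schwede, *Global homotopy theory*, Cambridge Univ. Press, 2018.

[SP] C. de Seguins Pazzis, *A classifying space for Phillips' equivariant K-theory*, arXiv:1011.0054.

[T] B. Totaro, *The resolution property for schemes and stacks*, J. Reine Angew. Math. 577 (2004).
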